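# Sharp propagation of chaos for Coulomb MMD flows in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Setting and results

Let $d\ge2$, and let $K$ be the Coulomb kernel of $\mathbb T^d$, so that $-\Delta K=\delta_0-1$ and $\int K=0$. Given a target density $\pi$ and a temperature $\tau\ge0$, consider

$$dX^i_t=-\Big[\frac1N\sum_{j\ne i}\nabla K(X^i_t-X^j_t)-\nabla K*\pi(X^i_t)\Big]dt+\sqrt{2\tau}\,dB^i_t,\tag{1}$$

with i.i.d. initial positions of law $\rho_0$. Write $f_t$ for the joint law, $f_t^{(k)}$ for its $k$-particle marginal, and $\mu_t$ for the empirical measure. The mean-field equation is

$$\partial_t\rho=\tau\Delta\rho+\operatorname{div}(\rho b),\qquad b=\nabla K*(\rho-\pi).\tag{2}$$

We write $H(\cdot|\cdot)$ for unnormalized relative entropy.

### Previous results

Lee and Ghosal [LG], building on [Se, BJW, CRS], assume that $\rho_0,\pi$ are positive and $C^4$. They prove, uniformly in time and temperature,

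$$\mathbb E\,\mathcal W_2^2(\mu_t,\rho_t)\le C\mathfrak e_N,\qquad \|f_t^{(k)}-\rho_t^{\otimes k}\|_{L^1}\le C\sqrt{k\mathfrak e_N/\tau}.$$

Here $\mathfrak e_N=(\log N)/N$ for $d=2$ and $\mathfrak e_N=N^{-2/d}$ for $d\ge3$.

At fixed $\tau>0$, Delgadino–Gvalani–Rosenzweig [DGR] and Wang–Zhao [WZ] obtain $H(f_t|\rho_t^{\otimes N})=O(1)$ for log and Riesz flows with locally square-integrable potential. For Coulomb interactions this means $d\le3$, and it gives the total variation rate $\sqrt{k/N}$. For $d\ge4$, [DGR] show that the underlying partition function diverges, with lower bounds they expect to be nonoptimal. They also announce work on the size of chaos for gas measures up to the square-integrability threshold.

The optimal total variation rate $k/N$ is known for regular interactions [La, LL]. Sharp estimates in $N$ are also known for certain $W^{-1,\infty}$ kernels, such as Biot–Savart [W]. I know of no such result for the Coulomb dynamics (1).

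### New results

We assume only that $\rho_0,\pi$ are probability densities with

$$\|\rho_0\|_{C^\alpha},\ \|\pi\|_{C^\alpha}\le A,\qquad \rho_0,\ \pi\ge1/A\tag{3}$$

for some $\alpha\in(0,1)$. Then (2) has a unique bounded nonnegative weak solution (Section 2). Define

$$e_N(\tau)=\frac1N+\int_0^1\omega(s)\,ds,\qquad \omega(s)=\min\Big\{1,\frac{s^{1-d/2}}{N(s+\tau)}\Big\}.$$

This quantity decreases in $\tau$, and $e_N(0)\asymp\mathfrak e_N$. At fixed $\tau>0$ it has the order $r_N$ defined in the last column below.

| $d$ | order of $e_N(\tau)$ for $N^{-2/d}\le\tau\le1$ | $r_N$ |
|---|---|---|
| $2$ | $\log(2/\tau)/N$ | $1/N$ |
| $3$ | $1/(N\sqrt\tau)$ | $1/N$ |
| $4$ | $\log(2N\tau^2)/(N\tau)$ | $(\log N)/N$ |
| $\ge5$ | $(N\tau)^{-2/(d-2)}$ | $N^{-2/(d-2)}$ |

**Theorem 1 (uniform in time and temperature).** There is $C=C(d,\alpha,A)$ such that, for all $N\ge2$, $t\ge0$, $\tau\ge0$ and $1\le k\le N/2$,

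$$\frac1k\mathcal W_2^2\big(f_t^{(k)},\rho_t^{\otimes k}\big)+\frac\tau NH\big(f_t|\rho_t^{\otimes N}\big)\le Ce_N(\tau).\tag{4}$$

The entropy term is omitted at $\tau=0$. Consequently,

$$\mathbb E\,\mathcal W_2^2(\mu_t,\rho_t)\le C\mathfrak e_N.\tag{5}$$

If $\tau>0$ and $\tilde\mu_t$ is the empirical measure of $N$ independent samples of $\rho_t$, then

$$\Big|\big(\mathbb E\,\mathcal W_2^2(\mu_t,\rho_t)\big)^{1/2}-\big(\mathbb E\,\mathcal W_2^2(\tilde\mu_t,\rho_t)\big)^{1/2}\Big|\le C\sqrt{e_N(\tau)/\tau}.\tag{6}$$

Estimate (5) is the main theorem of [LG], with $C^4$ replaced by any Hölder class. Its order is already attained by the initial i.i.d. sample. Estimate (4) separates this sampling error from the smaller error caused by the interaction. In particular, (6) shows that at fixed $\tau>0$ the two mean square errors differ by $o(\mathfrak e_N)$, uniformly in time.

**Theorem 2 (marginals).** Fix $\tau>0$. There is $C=C(d,\alpha,A,\tau)$ such that, for all $N\ge2$ and $1\le k\le N$,

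$$\sup_{t\ge0}\|f_t^{(k)}-\rho_t^{\otimes k}\|_{L^1}\le\begin{cases}Ck/N,&d=2,3,\\ Ck\,r_N\log N,&d\ge4.\end{cases}$$

In every dimension, $\sup_t\mathcal W_1(f_t^{(k)},\rho_t^{\otimes k})\le C_k\,r_N$.

Thus the exponent $1/d$ of [LG] becomes $1$ for $d\le4$ and $2/(d-2)$ for $d\ge5$. These exponents are optimal.

**Theorem 3 (optimality).** Fix $\tau>0$.

(a) If $d\ge4$ and the data are smooth and positive, there is $c>0$ such that $\liminf_{t\to\infty}H(f_t|\rho_t^{\otimes N})\ge cNr_N$ for all large $N$.

(b) Let $d\ge3$, or let $d=2$ and $\tau$ be sufficiently small. There are a smooth positive density $\pi_1$ and $c>0$ with the following property. For every large $N$, some target $\pi=(1-\theta)+\theta\pi_1$ with $\theta\in[0,1]$ gives, for $\rho_0=1$,

$$\liminf_{t\to\infty}\mathcal W_1(f_t^{(1)},\rho_t)\ge c\,r_N.$$

In particular, a bound $C/N$ as in Theorem 2 is false for $d\ge4$. In those dimensions a factor $\log N$ remains between our upper and lower bounds in total variation.

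**Method.** We use the modulated free energy of [BJW]. The main new estimate is Proposition 6. It combines a heat-kernel decomposition, also used in [WZ], with the conditioning argument from correlation rounding [JKR] and entropic de Finetti theorems [BGK]. The same conditioning avoids the square-root loss in Pinsker's inequality (Lemma 5).

**Notation.** Let $p_s$ be the periodic heat kernel, and put

$$K_a=e^{a\Delta}K=\int_a^\infty(p_s-1)\,ds,\qquad P_{a,\ell}=\int_a^\ell p_s\,ds.$$

An even function $W$ is identified with the kernel $W(x-y)$. We write

$$W[\nu]=\iint W\,d\nu\,d\nu,\qquad D_vW(x,y)=(v(x)-v(y))\cdot\nabla W(x-y).$$

Through Section 5, constants depend only on $d,\alpha,A$.

## 2. The mean-field equation with Hölder data

First let the data be smooth and $\tau>0$. Put $u=\tau\nabla\log\rho+b$, so that $\partial_t\rho=\operatorname{div}(\rho u)$. We use the following facts from [LG, Lemmas 3.2, 3.6 and Propositions 3.3, 3.5, 3.7].

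Equation (2) has a global smooth solution. The free energy

$$\mathcal F(\rho)=\tfrac12K[\rho-\pi]+\tau\int\rho\log\rho$$

is minimized by a stationary solution $\rho_\infty=e^{q_\infty}$, where $-\tau\Delta q_\infty+e^{q_\infty}=\pi$. Both $\rho_t$ and $\rho_\infty$ take values in $[1/A,A]$. The gap $G(t)=\mathcal F(\rho_t)-\mathcal F(\rho_\infty)$ satisfies $G'=-\int\rho|u|^2$ and

$$c(1+\tau)\|\rho_t-\rho_\infty\|_{\dot H^{-1}}^2\le G(t)\le G(0)e^{-c(1+\tau)t},$$

with $c=c(A)$. Since $G(0)\le C(1+\tau)$,

$$\|\rho_t-\rho_\infty\|_{\dot H^{-1}}\le Ce^{-ct},\qquad\int_t^\infty\|u_s\|_2^2\,ds\le C(1+\tau)e^{-c(1+\tau)t}.\tag{7}$$

**Proposition 4.** There is $\beta=\beta(d,\alpha,A)>0$ such that

$$\sup_t\|\rho_t\|_{C^\beta}+\int_0^\infty\|\nabla u_t\|_\infty\,dt\le C.$$

*Proof.* Put $m=1/A$. The maximum principle for $q_\infty(\cdot+z)-q_\infty$ gives $[q_\infty]_\alpha\le A^2$. By Schauder's estimate, $b_\infty=\nabla K*(\rho_\infty-\pi)$ satisfies $\|\nabla b_\infty\|_\infty\le L$, with $L$ independent of $\tau$.

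The field $b_t-b_\infty$ is bounded in $C^{1/2}$ and decays exponentially in $L^2$ by (7). Hence $\|b_t-b_\infty\|_\infty\le Ce^{-ct}$. Fix $0<\beta\le\min(\alpha,1/2)$ with $\beta(1+L)\le m/2$.

The function $q=\log\rho$ solves

$$\partial_tq=\tau\Delta q+\tau|\nabla q|^2+b\cdot\nabla q+\pi-e^q,$$

and $q_\infty$ solves the same equation with drift $b_\infty$. We double variables, as in [IL]. Let $q,\tilde q$ be any two of these solutions, with drifts $b,\tilde b$. Suppose that $q(x)-\tilde q(y)-\psi(x-y)$ is maximal over $\mathbb R^d\times\mathbb R^d$ at a point where $q(x)\ge\tilde q(y)$ and $\psi$ is smooth. At this point $\nabla q(x)=\nabla\tilde q(y)=\nabla\psi$ and $\Delta q(x)\le\Delta\tilde q(y)$. Therefore

$$\partial_t\big(q(x)-\tilde q(y)\big)\le|b(x)-\tilde b(y)|\,|\nabla\psi|+A|x-y|^\beta-m\big(q(x)-\tilde q(y)\big).\tag{8}$$

*Step 1: uniform decay.* Fix $T>0$, and let $\delta=Ce^{-cT}$ bound $\|b_t-b_\infty\|_\infty$ on $[T/2,T]$. Take

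$$\psi(z)=2A^2(|z|^2+\delta^2)^{\beta/2}.$$

Each of the first two terms on the right of (8) is at most $m\psi/2$. Thus $Y(t)=\max\{q_t(x)-q_\infty(y)-\psi(x-y)\}$ satisfies $Y'\le-mY$ at almost every time in $[T/2,T]$ when $Y>0$. Taking $x=y$ gives $q_T-q_\infty\le Ce^{-mT/2}+C\delta^\beta$. Exchanging the two solutions, we conclude that

$$\|\rho_t-\rho_\infty\|_\infty\le Ce^{-ct}.$$

*Step 2: a Hölder bound.* Now let $Y(t)=[q_t]_\beta$. The standard estimate

$$\|\nabla^2K*g\|_\infty\le C\|g\|_\infty\log\big(e+\|g\|_{C^\beta}/\|g\|_\infty\big)$$

and Step 1 give $\|\nabla b_t\|_\infty\le L+Ce^{-ct}\log(e+Y)$. Apply (8) with $\tilde q=q$ and $\psi(z)=Y(t)|z|^\beta$. This yields

$$Y'\le-\tfrac m2Y+A+Ce^{-ct}Y\log(e+Y).$$

Whenever $Y\ge2A^2$, we have $(\log\log(e+Y))'\le Ce^{-ct}$. Hence $\|\rho_t\|_{C^\beta}+\|b_t\|_{C^{1,\beta}}\le C$.

*Step 3: smoothing in a moving frame.* Fix $(t,x_0)$ with $t>0$, and put $h=\min\{t,(1+\tau)^{-1}\}$. Let $\dot\xi_s=-b_s(\xi_s)$ with $\xi_t=x_0$. Then $\tilde\rho_s(x)=\rho_s(\xi_s+x)$ solves

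$$\partial_s\tilde\rho=\tau\Delta\tilde\rho+\operatorname{div}J,\qquad J(x)=\tilde\rho_s(x)\big(b_s(\xi_s+x)-b_s(\xi_s)\big).$$

By Step 2, $J(x)=\tilde\rho_s(0)\nabla b_s(\xi_s)x+O(|x|^{1+\beta})$ on $\mathbb R^d$. The operator $\nabla^3e^{r\Delta}\operatorname{div}$ annihilates the linear term. With $\gamma=\beta/2$, Duhamel's formula therefore gives, for every $r>0$,

$$\begin{aligned}|\nabla^3e^{r\Delta}\rho_t(x_0)|&\le C(r+\tau h)^{(\beta-3)/2}+C\int_0^h(r+\tau s)^{(\beta-3)/2}ds\\&\le Cr^{(\gamma-1)/2}(\tau h)^{\beta/4-1}.\end{aligned}$$

The heat-semigroup characterization of Hölder spaces gives $\|\rho_t\|_{C^{2,\gamma}}\le C(\tau h)^{\beta/4-1}$. Since $1/A\le\rho_t\le A$, the usual composition estimate gives the same bound for $\log\rho_t$.

*Step 4: integration in time.* Put $\sigma=(1+\tau)t$ and $U_\sigma=u_t/(1+\tau)$. Step 3 and (7) yield

$$\|U_\sigma\|_{C^{1,\gamma}}\le C\min(\sigma,1)^{\beta/4-1},\qquad\int_n^{n+1}\|U_\sigma\|_2^2\,d\sigma\le Ce^{-cn}.$$

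Use the first bound on $(0,1)$, and interpolate $\|\nabla U\|_\infty$ between $L^2$ and $C^{1,\gamma}$ on $(1,\infty)$. This bounds $\int\|\nabla U_\sigma\|_\infty d\sigma=\int\|\nabla u_t\|_\infty dt$. ∎

### Reduction to a smooth system

It suffices to prove (4) and Theorem 2 for smooth data, $\tau>0$, and the system

$$dX^i_t=-\big[\nabla K_\varepsilon*(\mu_t-\rho_t)+b_t\big](X_t^i)\,dt+\sqrt{2\tau}\,dB_t^i,\qquad0<\varepsilon\le1/N.\tag{9}$$

The constants must be independent of $\varepsilon$ and of higher norms of the data.

To justify this, mollify the data, which preserves (3), and let $\varepsilon\to0$. To reach zero temperature, also let $\tau\to0$. By Proposition 4 and the equation, a subsequence of the densities converges locally uniformly to a weak solution $\rho\in L_t^\infty C^\beta$ of (2).

If $\rho'$ is another bounded nonnegative solution, then $h=K*(\rho'-\rho)$ satisfies

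$$\tfrac12\tfrac d{dt}\|\nabla h\|_2^2\le\int b\cdot\nabla h\,\Delta h\le C\|\nabla b\|_\infty\|\nabla h\|_2^2.$$

This proves uniqueness.

System (1) almost surely has no collisions [LG, Propositions A.2 and A.4]. Those proofs use only $K*\pi\in C^2$. Off the collision set its drift is locally Lipschitz, and the drifts in (9) converge to it locally uniformly. The initial laws converge in total variation. Using the same Brownian motions and Grönwall's lemma near each collision-free path, we obtain weak convergence of the particle laws. Finally, $H$, $\mathcal W_p$ and total variation are jointly weakly lower semicontinuous, and $e_N(\tau)$ is continuous in $\tau$.

## 3. Conditioning an exchangeable law

Let $(X_1,\dots,X_N)$ have a symmetric law $f$, let $\rho>0$ be a probability density, and suppose that $H=H(f|\rho^{\otimes N})<\infty$.

Let $\gamma_n^k$ be the conditional law of $(X_{n+1},\dots,X_{n+k})$ given $X_1,\dots,X_n$. All its one-point marginals equal $g_n:=\gamma_n^1$. Put $h_n=\mathbb EH(g_n|\rho)$. The chain rule gives

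$$H=\sum_{n=0}^{N-1}h_n,\qquad\mathbb EH(\gamma_n^k|g_n^{\otimes k})=\sum_{j=0}^{k-1}(h_{n+j}-h_n).\tag{10}$$

Taking $k=2$ shows that $h_n$ is nondecreasing. Hence $h_n\le H/(N-n)$.

**Lemma 5.** For $k\le N/4$,

$$\Big\|f^{(k)}-\rho^{\otimes k}\Big(1+\sum_{i=1}^k\Big(\frac{f^{(1)}}\rho-1\Big)(x_i)\Big)\Big\|_{L^1}\le\frac{26k(H+1)}N.$$

Consequently, for all $k\le N$,

$$\|f^{(k)}-\rho^{\otimes k}\|_{L^1}\le k\|f^{(1)}-\rho\|_{L^1}+26k(H+1)/N.$$

*Proof.* Let $J=\lfloor N/(2k)\rfloor\ge N/(4k)$. Since $h_{Jk}\le2H/N$, some $n\in\{0,k,\dots,(J-1)k\}$ satisfies $h_{n+k}-h_n\le8kH/N^2$. By (10) and Pinsker's inequality,

$$\|f^{(k)}-\mathbb Eg_n^{\otimes k}\|_{L^1}\le4k\sqrt H/N.$$

For a probability density $g$, write $\sqrt{g/\rho}=a+\zeta$, where $a$ is constant and $\int\zeta\rho=0$. Put $z=\int\zeta^2\rho=1-a^2$. Jensen's inequality gives $a\ge e^{-H(g|\rho)/2}$, so $z\le H(g|\rho)$.

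Set $\Pi=\prod_{i\le k}(a+\zeta(x_i))$ and $\Sigma=\sum_{i\le k}\zeta(x_i)$. Orthogonality in $L^2(\rho^{\otimes k})$ gives $\|\Pi-1\|_2^2=2-2a^k\le2kz$ and

$$\|\Pi-1-\Sigma\|_2^2=(1-a^k)^2+kz(1-a^{k-1})^2+\mathbb P\big(\mathrm{Bin}(k,z)\ge2\big)\le3(kz)^2.$$

Since $\Pi^2-1-2\Sigma=(\Pi-1)^2+2(\Pi-1-\Sigma)$, this function has $L^1(\rho^{\otimes k})$ norm at most $6kz$. Combining this with the case $k=1$ gives

$$\Big\|\Pi^2-1-\sum_i(g/\rho-1)(x_i)\Big\|_{L^1(\rho^{\otimes k})}\le12kH(g|\rho).$$

Take $g=g_n$ and average, using $\mathbb Eg_n=f^{(1)}$ and $h_n\le2H/N$. The total error is at most $(24H+4\sqrt H)k/N$. The last assertion is trivial for $k>N/4$. ∎

## 4. An energy and commutator inequality at all temperatures

Fix a probability density $\rho$ with $1/A\le\rho\le A$. For a symmetric kernel $W$, put $W\rho(x)=\int W(x,y)\rho(y)dy$ and

$$\overline W(x,y)=W(x,y)-W\rho(x)-W\rho(y)+W[\rho].$$

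Define

$$\begin{aligned}U_W&=\frac1{N^2}\sum_{i\ne j}W(x_i,x_j)-\frac2N\sum_iW\rho(x_i)+W[\rho]\\&=\frac1{N^2}\sum_{i\ne j}\overline W(x_i,x_j)+O\big(\|W\rho\|_\infty/N\big).\end{aligned}\tag{11}$$

For $0\le\varepsilon\le1/N$, the modulated energy, commutator and modulated free energy are

$$F=U_{K_\varepsilon},\qquad\mathcal C_v=U_{D_vK_\varepsilon},\qquad\mathcal E(f)=\tfrac12\mathbb E_fF+\frac\tau NH(f|\rho^{\otimes N}).$$

Peyre's inequality [Pe] states that $\mathcal W_2(g,\rho)\le2\sqrt A\,\|g-\rho\|_{\dot H^{-1}}$ when $\rho\ge1/A$. Apply it after smoothing both measures by $e^{2a\Delta}$, which moves each by at most $C\sqrt a$. For every probability measure $g$ and every $a>0$, we obtain

$$\mathcal W_2^2(g,\rho)\le Ca+CK_{4a}[g-\rho].\tag{12}$$

**Proposition 6.** There are $\eta,c,C>0$, depending only on $d,A$, with the following property. Let $\tau>0$, and let $f$ be symmetric with $H=H(f|\rho^{\otimes N})<\infty$ and $\mathbb E_fF<\infty$. If $v$ is smooth, $\|\nabla v\|_\infty\le\eta$, and $k\le N/2$, then

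$$\mathbb E_f(F+\mathcal C_v)+\frac\tau NH+Ce_N(\tau)\ge\frac ck\mathcal W_2^2(f^{(k)},\rho^{\otimes k}).$$

In particular, $\mathcal E^+(f):=2\mathcal E(f)+Ce_N(\tau)$ satisfies, for every smooth $v$,

$$\frac\tau NH+\frac ck\mathcal W_2^2(f^{(k)},\rho^{\otimes k})\le\mathcal E^+(f),\qquad|\mathbb E_f\mathcal C_v|\le\frac{\|\nabla v\|_\infty}\eta\,\mathcal E^+(f).\tag{13}$$

*Proof.* Write $\langle W\rangle=\mathbb E_f\overline W(X_1,X_2)$. This is unchanged when a constant is added to $W$. By (11), it suffices to bound $\langle K_\varepsilon+D_vK_\varepsilon\rangle$ from below.

We use the following Gaussian bounds, where $|z|$ is the torus distance:

$$p_s\le(s'/s)^{d/2}p_{s'}\ \ (s\le s'),\qquad|z||\nabla p_s|+s^{-1/2}|z|p_s\le Cp_{2s},\qquad p_s\le Cs^{-d/2}\ \ (s\le4).$$

*Step 1: a family of positive kernels.* For $a>0$, define

$$R_a(x,y)=\int p_{a/2}(z-x)\,p_{a/2}(z-y)\,(v(x)-v(z))\cdot(v(y)-v(z))\,dz.$$

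The Gaussian bounds give

$$|R_a|\le C\eta^2ap_{2a}\le C\eta^2P_{2a,4a},\qquad|D_vP_{a,\ell}|\le C\eta P_{2a,2\ell}.\tag{14}$$

Let $\nu$ be a signed measure of mass zero, and put

$$h=K_{a/2}*\nu,\qquad\zeta=e^{a\Delta/2}(v\nu)-v\,e^{a\Delta/2}\nu.$$

Then $\|\nabla h\|_2^2=K_a[\nu]$, $\|\zeta\|_2^2=R_a[\nu]$, and

$$D_vK_a[\nu]=2\int\nabla h\cdot e^{a\Delta/2}(v\nu)=\int\nabla v:\big(2\nabla h\otimes\nabla h-|\nabla h|^2I\big)+2\int\nabla h\cdot\zeta.$$

For small $\eta$, this is at least $-\frac14K_a[\nu]-8R_a[\nu]$. Thus

$$L_a:=\tfrac14K_a+\tfrac34K_{4a}+D_vK_a+8R_a\qquad\text{satisfies}\qquad L_a[\nu]\ge\tfrac34K_{4a}[\nu]\ge0.\tag{15}$$

*Step 2: short distances.* For $\varepsilon\le a$, the kernel $K_\varepsilon+D_vK_\varepsilon-L_a$ equals, up to a constant,

$$S=\tfrac14P_{\varepsilon,a}+\tfrac34P_{\varepsilon,4a}+D_vP_{\varepsilon,a}-8R_a.$$

By (14), $0\le S\le2P_{0,4a}$ for small $\eta$. Hence $\langle S\rangle\ge-2\|S\rho\|_\infty$, and

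$$\langle K_\varepsilon+D_vK_\varepsilon\rangle\ge\langle L_a\rangle-16Aa.\tag{16}$$

Taking $a=1$ proves the proposition for bounded $N$, since $L_1$ is bounded and $e_N(\tau)\ge1/N$.

Let $\Lambda\ge2$ be a dimensional constant, fixed in Step 5. Write $e_N=e_N(\tau)$ and set

$$a=\Lambda e_N,\qquad\ell=\max\{a,\min(\tau,1)\}.$$

Since $e_N\le e_N(0)\to0$, we may assume that $N\ge16$ and $a\le1$. As $\omega$ is nonincreasing, $s\omega(s)\le e_N$ for $s\le1$. Therefore

$$\omega(s)=\frac{s^{1-d/2}}{N(s+\tau)}\le\frac1\Lambda\qquad(s\ge a).\tag{17}$$

*Step 3: conditioning.* There are at least $N/8$ integers $n$ in $[N/2,3N/4-1]$, and the corresponding increments $h_{n+1}-h_n$ sum to at most $4H/N$. By (10), we can choose one such $n$ so that $g=g_n$ and $\gamma=\gamma_n^2$ satisfy

$$\mathbb EH(\gamma|g\otimes g)\le32H/N^2.\tag{18}$$

Put $\operatorname{Cov}(W)=\int W\,d(\gamma-g\otimes g)$. Since both marginals of $\gamma$ equal $g$,

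$$\langle L_a\rangle=\mathbb EL_a[g-\rho]+\mathbb E\operatorname{Cov}(L_\ell)+\mathbb E\operatorname{Cov}(L_a-L_\ell).\tag{19}$$

*Step 4: long distances.* Let $\mu'$ be the empirical measure of the last $n'=N-n$ particles. By (15),

$$0\le\mathbb E\big(L_\ell[\mu'-g]\,\big|\,X_1,\dots,X_n\big)\le\frac{2\|L_\ell\|_\infty}{n'}+\Big(1-\frac1{n'}\Big)\operatorname{Cov}(L_\ell).$$

By (14), $\|L_\ell\|_\infty\le C(1+\int_\ell^1s^{-d/2}ds)$. If $\ell<1$, then $\ell\ge\tau$, so (17) gives $s^{-d/2}\le2N\omega(s)$ on $[\ell,1]$. In all cases,

$$\operatorname{Cov}(L_\ell)\ge-Ce_N.\tag{20}$$

*Step 5: intermediate distances.* If $\ell=a$, the last term of (19) vanishes. Otherwise $a<\ell\le\tau$. Up to a constant, $L_a-L_\ell$ then equals

$$V=\tfrac14P_{a,\ell}+\tfrac34P_{4a,4\ell}+D_vP_{a,\ell}+8R_a-8R_\ell,\qquad|V|\le C_dP_{a,4\ell}.$$

Let $J(s)=\int_s^{4\ell}r^{-d/2}dr$. We have

$$J(a)\le\frac{4N\tau}\Lambda,\qquad\frac1{N\tau}\int_a^{4\ell}J(s)\,ds\le8e_N.\tag{21}$$

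For $d\ge3$, the first bound follows from $J(a)\le2a^{1-d/2}$ and (17). For $d=2$, it follows from $J(a)\le4\ell/a$ and $a\ge\Lambda/N$. For the second bound, (17) gives

$$\frac1{N\tau}\int_a^{4\ell}J\le\frac1{N\tau}\int_a^{4\ell}s^{1-d/2}ds\le2\int_a^\ell\omega+6\ell\omega(\ell)\le8e_N.$$

Put $M=N\tau/32$. For large $\Lambda$, (21) gives $\|V\|_\infty\le M$. The Gibbs variational inequality, together with $e^{-x}\le1-x+x^2$ for $|x|\le1$, now yields

$$\operatorname{Cov}(V)\ge-MH(\gamma|g\otimes g)-\frac{(V^2)[g]}M.$$

Pointwise,

$$V^2\le C_d\int_a^{4\ell}p_s\int_s^{4\ell}p_r\,dr\,ds\le C_d\int_a^{4\ell}J(s)\,p_{4s}\,ds.$$

Since $p_{4s}$ is positive definite, $p_{4s}[g]\le2p_{4s}[g-\rho]+2A$. Thus (21) gives

$$\frac{(V^2)[g]}M\le\frac{C_d}\Lambda K_{4a}[g-\rho]+Ce_N.$$

Fix $\Lambda$ so that also $C_d/\Lambda\le1/4$. Combining this with (15), (16) and (18)–(20),

$$\langle K_\varepsilon+D_vK_\varepsilon\rangle\ge\tfrac12\mathbb EK_{4a}[g-\rho]-\frac\tau NH-Ce_N.$$

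*Step 6: transport.* Coupling the coordinates successively, as in Marton's argument, gives

$$\mathcal W_2^2(f^{(k)},\rho^{\otimes k})\le\sum_{j<k}\mathbb E\,\mathcal W_2^2(g_j,\rho).$$

By symmetry, $g_j=\mathbb E(g_n\mid X_1,\dots,X_j)$ for $j\le n$. By convexity, each summand is therefore at most $\mathbb E\,\mathcal W_2^2(g,\rho)$. Inequality (12) finishes the proof. ∎

## 5. Proof of Theorem 1

In this section and the next we work with (9). A subscript $t$ on $F$ or $\mathcal E$ means that the reference density is $\rho_t$. We also estimate the law conditioned on a rare event, which is needed for Theorem 2.

**Proposition 7.** For all $t\ge0$,

$$\mathcal E_t^+(f_t)\le Ce_N(\tau).\tag{22}$$

Let $\mathcal B$ be a symmetric set with $\vartheta=f_t(\mathcal B)>0$, and let $f_t^{\mathcal B}$ be $f_t$ conditioned on $\mathcal B$. For every $\kappa>1$,

$$\mathcal E_t^+(f_t^{\mathcal B})\le C\Big(e_N(\tau)+\frac\tau N\log\frac1\vartheta+\vartheta^{-1/\kappa}\|F_0\|_{L^\kappa(\rho_0^{\otimes N})}\Big).\tag{23}$$

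*Proof.* Let $w$ be smooth, positive and symmetric, with $\int wf_t=1$. Put

$$w_s(x)=\mathbb E\big(w(X_t)\mid X_s=x\big),\qquad\tilde f_s=w_sf_s.$$

This is Doob's transform. The probability densities $\tilde f_s$ solve the Fokker–Planck equation of (9) with additional drift $2\tau\nabla\log w_s$, and

$$\frac d{ds}\int\tilde f_s\log w_s=\tau\int\tilde f_s|\nabla\log w_s|^2.$$

Following [BJW], set $m_s=\rho_s^{\otimes N}e^{-NF_s/(2\tau)}$. Then $\mathcal E_s(\tilde f)=\frac\tau N\int\tilde f\log(\tilde f/m_s)$, and the drift of particle $i$ in (9) is $\tau\nabla_i\log m_s-u_s(x_i)$.

With $\nu=\frac1N\sum_i\delta_{x_i}-\rho_s$, we have

$$F_s=K_\varepsilon[\nu]-K_\varepsilon(0)/N,\qquad\mathcal C_v=2\int v\cdot\nabla K_\varepsilon*\nu\,d\nu.$$

Since $\partial_s\rho=\operatorname{div}(\rho u)$, it follows that $(\partial_s-\sum_iu(x_i)\cdot\nabla_i)F_s=-\mathcal C_u$. Hence

$$\partial_s\log m-\sum_i\big[\operatorname{div}u(x_i)+u(x_i)\cdot\nabla_i\log m\big]=\frac N{2\tau}\mathcal C_u.$$

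Put $Z=\nabla\log(\tilde f/m)$. Integration by parts gives

$$\frac d{ds}\mathcal E_s(\tilde f_s)=\frac{\tau^2}N\int\tilde f_s\big(-|Z|^2+2Z\cdot\nabla\log w_s\big)-\frac12\int\tilde f_s\,\mathcal C_u.$$

By (13),

$$\frac d{ds}\Big[\mathcal E_s(\tilde f_s)-\frac\tau N\int\tilde f_s\log w_s\Big]\le C\|\nabla u_s\|_\infty\,\mathcal E_s^+(\tilde f_s).$$

At $s=0$, the bracket equals $\frac12\int w_0F_0\,\rho_0^{\otimes N}$. Also $w_s\le\|w\|_\infty$. Grönwall's lemma and Proposition 4 yield

$$\mathcal E_t^+(wf_t)\le C\Big(e_N(\tau)+\frac\tau N\log\|w\|_\infty+\Big|\int w_0F_0\,\rho_0^{\otimes N}\Big|\Big).$$

For $w=1$, the last integral is $-K_\varepsilon[\rho_0]/N$. This proves (22).

In general, $\int w_0\rho_0^{\otimes N}=1$, so Hölder's inequality bounds that integral by $\|w\|_\infty^{1/\kappa}\|F_0\|_\kappa$. Take $w$ proportional to $e^{\delta\Delta}\mathbf 1_{\mathcal B}$ and let $\delta\to0$. Bounded convergence gives (23). ∎

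*Proof of Theorem 1.* Estimate (4) follows from (13), (22) and the reduction in Section 2.

For (5), take $k=\lfloor N/2\rfloor$, and let $\tilde\mu^k$ be the empirical measure of $k$ independent samples of $\rho_t$. The measure $\mu_t$ is the average of the empirical measures of its $k$-point subsets. By convexity and the triangle inequality,

$$\mathbb E\,\mathcal W_2^2(\mu_t,\rho_t)\le\frac2k\mathcal W_2^2(f_t^{(k)},\rho_t^{\otimes k})+2\,\mathbb E\,\mathcal W_2^2(\tilde\mu^k,\rho_t).$$

By (12) with $a=N^{-2/d}$, the last term is at most $Ca+CK_{4a}(0)/k\le C\mathfrak e_N$.

Finally, $1/A\le\rho_t\le A$ implies a logarithmic Sobolev inequality with a uniform constant. It tensorizes and implies Talagrand's inequality [BGL], so $\mathcal W_2^2(f_t,\rho_t^{\otimes N})\le CH(f_t|\rho_t^{\otimes N})$. By (4), there is a coupling with $\mathbb E\,\mathcal W_2^2(\mu_t,\tilde\mu_t)\le Ce_N(\tau)/\tau$. Minkowski's inequality gives (6). ∎

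## 6. Proof of Theorem 2

Constants may now depend on $\tau$. Theorem 1 gives $H(f_t|\rho_t^{\otimes N})+1\le CNr_N$. By Lemma 5, it therefore suffices to prove both assertions for $k=1$.

We use the backward linearized equation, a standard tool in fluctuation theory (see [WZ]). Given a smooth $\varphi$, solve on $[0,t]$

$$\partial_s\phi+\tau\Delta\phi-b\cdot\nabla\phi+K_\varepsilon*\operatorname{div}(\rho\nabla\phi)=0,\qquad\phi_t=\varphi.$$

Apply Itô's formula to $\int\phi_s\,d(\mu_s-\rho_s)$. The terms linear in $\mu_s-\rho_s$ cancel, and the initial expectation vanishes. Hence

$$\int\varphi\,(f_t^{(1)}-\rho_t)=-\frac12\int_0^t\mathbb E_{f_s}\mathcal C_{\nabla\phi_s}\,ds.\tag{24}$$

**Lemma 8.** Put $\sigma=t-s$. If $\|\varphi\|_\infty\le1$, then

$$\|\nabla\phi_s\|_\infty\le C\sigma^{-1/2}e^{-c\sigma},\qquad\|\nabla^2\phi_s\|_\infty\le C\sigma^{-1}e^{-c\sigma}.$$

If instead $\|\nabla\varphi\|_\infty\le1$, then $\|\nabla^2\phi_s\|_\infty\le C\sigma^{-1/2}e^{-c\sigma}$.

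*Proof.* The term $Q=-b\cdot\nabla\phi+K_\varepsilon*\operatorname{div}(\rho\nabla\phi)$ satisfies, uniformly in $\varepsilon$,

$$\|Q\|_\infty\le C\|\nabla\phi\|_\infty,\qquad\|Q\|_{C^{1/2}}\le C\|\nabla\phi\|_{C^{1/2}}.$$

For $\sigma\le2$, Duhamel's formula and the singular Grönwall lemma give $\|\nabla\phi_s\|_\infty\le C\sigma^{-1/2}$. Substituting back gives first $\|\nabla\phi_s\|_{C^{1/2}}\le C\sigma^{-3/4}$, and then

$$\|\nabla^2\phi_s\|_\infty\le C\sigma^{-1}+C\int_0^\sigma(\sigma-r)^{-3/4}r^{-3/4}dr\le C\sigma^{-1}.$$

For Lipschitz $\varphi$, each bound gains a factor $\sigma^{1/2}$. Since constants solve the equation, these bounds can be restarted at any time, with the oscillation of $\phi$ as a factor.

For large $\sigma$, put $Y(s)=\int\rho|\nabla\phi|^2$ and $D=\operatorname{div}(\rho\nabla\phi)$. The equation reads $\partial_s\phi=-\tau D/\rho+u\cdot\nabla\phi-K_\varepsilon*D$. Thus

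$$Y'=2\tau\int\frac{D^2}\rho+2K_\varepsilon[D]+2\int\rho\,\nabla u:\nabla\phi\otimes\nabla\phi\ge\big(c-2\|\nabla u\|_\infty\big)Y.$$

Here we used Poincaré's inequality in the form $Y=-\int\phi D\le C\sqrt Y\|D\|_2$. Proposition 4 now gives $Y(t-j)\le Ce^{-cj}$ for $1\le j\le t$.

Let $o_j=\operatorname{osc}\phi_{t-j}$. Interpolation and the short-time bound give, for small $\delta$,

$$o_{j+1}\le\delta\|\nabla^2\phi_{t-j-1}\|_\infty+C_\delta\|\nabla\phi_{t-j-1}\|_2\le\tfrac12o_j+Ce^{-cj}.$$

So $o_j$ decays exponentially. Restarting the short-time bounds completes the proof. ∎

By (13) and (22),

$$|\mathbb E_{f_s}\mathcal C_v|\le Cr_N\|\nabla v\|_\infty.\tag{25}$$

With (24) and Lemma 8, this proves the $\mathcal W_1$ bound. For total variation, take $\|\varphi\|_\infty\le1$ and $v=\nabla\phi_s$. It remains to handle the singularity $1/\sigma$ at $\sigma=0$. We use the standard bound $|\nabla K_\varepsilon(z)|\le C(|z|+\sqrt\varepsilon)^{1-d}$.

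### Dimensions two and three

If $W$ is symmetric, $|W(x,y)|\le W_0(x-y)$ and $\kappa\ge2$, then

$$\|NU_W\|_{L^\kappa(\rho^{\otimes N})}\le C_\kappa\|W_0\|_{L^\kappa}.\tag{26}$$

Indeed, Burkholder's inequality gives $\|\sum d_j\|_\kappa^2\le C_\kappa\sum\|d_j\|_\kappa^2$ for martingale differences. Apply it to $\sum_j\sum_{i<j}\overline W(x_i,x_j)$, first in $j$ and then in $i$, and use (11).

Since $K\in L^{5/2}$ for $d\le3$, (23) and (26) give

$$N\mathcal E_s^+(f_s^{\mathcal B})\le C\vartheta^{-2/5},\qquad\vartheta=f_s(\mathcal B).\tag{27}$$

By Lemma 8, $|v(x)-v(y)|\le C\sigma^{-7/8}|x-y|^{3/4}$. Hence $|D_vK_\varepsilon|\le C\sigma^{-7/8}|x-y|^{7/4-d}$, which is square integrable.

Let $\xi=\pm N\mathcal C_v$ and $\mathcal B=\{\xi>\sigma^{-15/16}\}$. By (26) and Chebyshev's inequality, $\rho_s^{\otimes N}(\mathcal B)\le C\sigma^{1/8}$. Suppose that $\vartheta>0$ and that $\sigma$ is below a small constant $\sigma_0$. Then (13) and (27) give

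$$\tfrac1{16}\log(1/\sigma)\le-\log\rho_s^{\otimes N}(\mathcal B)\le H(f_s^{\mathcal B}|\rho_s^{\otimes N})\le C\vartheta^{-2/5}.$$

They also give $\mathbb E_{f_s^{\mathcal B}}\xi\le C\sigma^{-1}\vartheta^{-2/5}$. Therefore

$$\mathbb E_{f_s}\xi\le\sigma^{-15/16}+\frac{C\vartheta^{3/5}}\sigma\le\sigma^{-15/16}+\frac C{\sigma\log^{3/2}(1/\sigma)}.$$

This also holds if $\vartheta=0$, and the right side is integrable on $(0,\sigma_0)$. Using (25) for $\sigma\ge\sigma_0$, we conclude from (24) that $\|f_t^{(1)}-\rho_t\|_{L^1}\le C/N$.

### Dimensions at least four

Put $\kappa_0=(d-1)/(d-2)\le3/2$, and fix $\kappa\in(\kappa_0,d/(d-2))$. Since $K\in L^\kappa$, Minkowski's inequality gives $\|F_0\|_\kappa\le C$.

Apply (23) to $\mathcal B=\{F_s>\lambda\}$ with $\lambda\ge1$. This gives $\lambda\le C\vartheta^{-1/\kappa}$, that is, $f_s(F_s>\lambda)\le C\lambda^{-\kappa}$. Hence $\mathbb E(F_s)_+^{\kappa_0}\le C$.

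We also have $K_\varepsilon(z)+C\ge c(|z|+\sqrt\varepsilon)^{2-d}$ and $K_\varepsilon(x_1-x_2)\le N^2(F_s+C)$. It follows that $\mathbb E|\nabla K_\varepsilon(X_s^1-X_s^2)|\le CN^3$, and so $|\mathbb E_{f_s}\mathcal C_v|\le CN^3\|v\|_\infty$. Together with (24), (25) and Lemma 8, this gives

$$\|f_t^{(1)}-\rho_t\|_{L^1}\le C\int_0^\infty\min\Big\{\frac{r_N}\sigma,\frac{N^3}{\sqrt\sigma}\Big\}e^{-c\sigma}d\sigma\le Cr_N\log N.\qquad∎$$

## 7. Proof of Theorem 3

Now take $\varepsilon=0$ and fix $\tau>0$. For a continuous positive probability density $\rho$, let

$$\Phi_N(\rho)=\frac\tau N\log\int e^{-NF/(2\tau)}\,d\rho^{\otimes N}=-\min_f\mathcal E(f).$$

The minimum is over all laws. It is attained at the symmetric law $G_N\propto e^{-NF/(2\tau)}\rho^{\otimes N}$. Testing with $f=\rho^{\otimes N}$ and applying Proposition 6 to $G_N$ gives

$$\frac{K[\rho]}{2N}\le\Phi_N(\rho)\le C_\rho\,r_N.\tag{28}$$

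**Proposition 9.** If $d\ge4$, then $\liminf_N\Phi_N(\rho)/r_N\ge c\int\rho^2$, with $c=c(d,\tau)>0$.

Thus the logarithm of the partition function has exact order $\log N$ for $d=4$ and $N^{(d-4)/(d-2)}$ for $d\ge5$. The lower bounds in [DGR] have orders $\log\log N$ and $(\log N)^{(d-4)/(d-2)}$.

*Proof.* Put

$$\lambda=\frac1{16(1+\tau)},\qquad W=\lambda\min\{(K-N^{3/4})_+,N\},\qquad Q=\frac1{\lambda N}\int KW.$$

Near the origin $K\asymp|z|^{2-d}$. Hence $W$ is supported in a ball of radius $\delta\asymp N^{-3/(4(d-2))}$, and

$$Q\asymp r_N,\qquad\int W\le C\delta^2,\qquad\int W^2\le\lambda^2NQ,\qquad\delta^4=o(r_N).$$

We construct a trial law $f$. Let $n=\lfloor N/2\rfloor$, and take $X_1,\dots,X_n$ i.i.d. with law $\rho$. Given these points, take the others i.i.d. with density

$$g=\rho\Big(1-T+\int T\rho\Big),\qquad T(x)=\min\Big\{1,\frac1N\sum_{j\le n}W(x-X_j)\Big\}.$$

Then $\int T\rho\le C\delta^2$, and

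$$\mathbb E\,T(x)T(y)\le C\delta^4+\frac1{2N}\int W(x-z)W(y-z)\rho(z)\,dz.$$

The last term is $O(Q)$ and vanishes for $|x-y|>2\delta$. Since $H(g|\rho)\le\int T^2\rho$, we obtain

$$\frac1NH(f|\rho^{\otimes N})\le\frac{\lambda^2Q}2\int\rho^2+o(r_N),\qquad\mathbb EK[g-\rho]\le C\delta^4+C\delta^2Q=o(r_N).$$

Thus $\mathbb E\overline K(X_i,X_j)$ is $o(r_N)$ for pairs in the second group. It is zero for pairs in the first group.

For mixed pairs, let $T'$ be defined like $T$ with $X_1$ omitted. Since $\overline K$ has zero $\rho$-mean in each variable,

$$\mathbb E\overline K(X_1,X_N)=-\int\mathbb E\big[\overline K(X_1,x)\,(T-T')(x)\big]\rho(x)\,dx.$$

The difference $(T-T')(x)$ is nonnegative and vanishes unless $W(x-X_1)>0$. In that case $\overline K\ge K/2$ for large $N$. Moreover, $(T-T')(x)=W(x-X_1)/N$ on the event $\{T'(x)\le1/2\}$. This event is independent of $X_1$ and has probability at least $1/2$ for large $N$. Therefore

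$$\mathbb E\overline K(X_1,X_N)\le-\frac{\lambda Q}4\int\rho^2+o(r_N).$$

Asymptotically, half of all pairs are mixed. By (11), and since $1/N=o(r_N)$,

$$\mathcal E(f)\le\Big(-\frac\lambda{16}+\frac{\tau\lambda^2}2\Big)Q\int\rho^2+o(r_N)\le-\frac{\lambda Q}{32}\int\rho^2+o(r_N).\qquad∎$$

*Proof of Theorem 3.* Take $\rho=\rho_\infty$. Since $\tau\log\rho_\infty+K*(\rho_\infty-\pi)$ is constant, $G_N$ is the Gibbs measure of (1). The process is a nonexplosive elliptic diffusion on the connected set of collision-free configurations, and it is reversible for $G_N$. Hence $f_t\to G_N$ as $t\to\infty$. Also $\rho_t\to\rho_\infty$ by (7).

(a) By Proposition 9, $\mathbb E_{G_N}F\le-2\Phi_N(\rho_\infty)\le-cr_N$ for large $N$. Apply Proposition 6 to $G_N$, with $v=0$ and another temperature $\tau'$. This gives

$$\frac{\tau'}NH(G_N|\rho_\infty^{\otimes N})\ge cr_N-Ce_N(\tau'),$$

where $c,C$ do not depend on $\tau'$. For $d\ge4$, $\limsup_Ne_N(\tau')/r_N\to0$ as $\tau'\to\infty$. Fixing $\tau'$ large, we get $H(G_N|\rho_\infty^{\otimes N})\ge c'Nr_N$. Lower semicontinuity of entropy proves (a).

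(b) Let $\pi_1=p_s$, with $s$ small. Let $\rho^\theta$ and $G_N^\theta$ be the equilibria for the target $\pi_\theta=(1-\theta)+\theta\pi_1$. Thus $\rho^0=1$.

The inequality $\mathcal F(\rho^1)\le\mathcal F(\pi_1)$ gives $K[\rho^1-\pi_1]\le C_d\,\tau\log(1/s)$. On the other hand, $K[\pi_1]=K_{2s}(0)$ is at least $c_ds^{1-d/2}$ for $d\ge3$, and at least $c_2\log(1/s)$ for $d=2$. Under the hypotheses of (b), it follows that

$$\int(\rho^1)^2\ge K[\rho^1]\longrightarrow\infty\qquad(s\to0).$$

Use (28) for $d\le3$, and (28) with Proposition 9 for $d\ge4$. We can then fix $s$ so that

$$\Phi_N(\rho^1)-\Phi_N(1)\ge r_N\qquad\text{for all large }N.\tag{29}$$

Put $\psi=K*\pi_1$, so that $K*\pi_\theta=\theta\psi$. The stationary equation gives

$$\begin{aligned}\Phi_N(\rho^\theta)={}&\min_\rho\Big\{\tfrac12K[\rho]+\tau\int\rho\log\rho-\theta\int\psi\rho\Big\}\\&-\min_f\Big\{\frac1{2N^2}\mathbb E_f\sum_{i\ne j}K(x_i-x_j)+\frac\tau N\int f\log f-\theta\int\psi f^{(1)}\Big\},\end{aligned}$$

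where $f$ ranges over symmetric laws. The minimizers are $\rho^\theta$ and $G_N^\theta$. Each minimum is concave and Lipschitz in $\theta$, and its derivative is almost everywhere the coefficient of $\theta$ at the minimizer. Thus (29) yields

$$r_N\le\int_0^1\!\!\int\psi\,\big((G_N^\theta)^{(1)}-\rho^\theta\big)\,dx\,d\theta\le\|\nabla\psi\|_\infty\sup_\theta\mathcal W_1\big((G_N^\theta)^{(1)},\rho^\theta\big).$$

This proves (b). ∎
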